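\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,tikz}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Periodic orbits in right triangles]{A short proof that periodic billiard orbits are dense in right triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every right triangle, rational or not, periodic billiard orbits are dense in the phase space. We prove this using only unfolding, the Jordan curve theorem and a comparison of areas. We also show that the perpendicular orbits used in the earlier proofs need not be dense.
\end{abstract}
\maketitle

\section{Introduction}

The billiard in a polygon $Q$ is the motion of a point which travels straight, at unit speed, and is reflected in the sides of $Q$ like a ray of light. An orbit which reaches a corner ends there and is called singular. The phase space is the set of pairs consisting of a position and a direction.

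If the angles of $Q$ are rational multiples of $\pi$, then periodic orbits are dense in the phase space. This was shown by Boshernitzan, Galperin, Kr\"uger and Troubetzkoy \cite{BGKT}, starting from a theorem which Masur proved by Teichm\"uller theory \cite{M}. Much less is known for other polygons, where the existence of even one periodic orbit is the subject of a recent preprint of Forni \cite{F}. The first density theorem for irrational polygons is the main result of Troubetzkoy's article \cite{Tr1}. It concerns right triangles whose smaller angle lies between $\pi/6$ and $\pi/4$. The sequel \cite{Tr2} shortens part of the argument and removes the restriction on the angle. Both articles count beams, analyze escape orbits and study the graph of generalized diagonals, in order to fill an invariant surface with orbits perpendicular to a side.

This article gives a short proof that {\em periodic orbits are dense in the phase space of every right triangle} (Theorem \ref{dense}). It follows from the fact that {\em the right-angle vertex can be hit in a dense set of directions} (Theorem \ref{visible}). The reason for this fact is that a sector of orbits which missed the vertex would embed, apart from a bounded piece and a null set, in a surface of linear area growth, while the area of a sector grows quadratically. We need no recurrence theorem, no interval exchanges and no case distinction on the angles.

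\section{Statement of results}

Throughout, $Q$ is a triangle $ABC$ with its right angle at $C$ and its smallest angle $\alpha$ at $A$. It is called irrational if $\alpha/\pi$ is irrational.

\begin{theorem}\label{dense}
For every right triangle, the periodic billiard orbits are dense in the phase space.
\end{theorem}

This contains Theorem 4 of \cite{Tr1} and Theorem 1 of \cite{Tr2} (we use the numbering of the arXiv versions). It also covers rational right triangles, for which those articles appeal to \cite{BGKT}. An orbit from $C$ back to $C$ is flanked by periodic orbits, so Theorem \ref{dense} will follow from two applications of the next result.

\begin{theorem}\label{visible}
Let $p$ be an interior point of a right triangle, or the vertex $C$. Every open interval of inward directions at $p$ contains a direction whose orbit hits $C$ at a positive time.
\end{theorem}

Several ingredients are borrowed. Our surface is the chain of rhombi of \cite{CHK,GT,Tr1} divided by its central symmetry. Cipra, Hanson and Kolan \cite{CHK} observed that the middle orbits of perpendicular beams hit $C$, and the central symmetry is exploited in \cite{Tr1,Tr2} and by Hooper \cite{H}. For compact hyperelliptic translation surfaces, it is a known device that saddle connections separate the quotient sphere and so give tree-like decompositions; see Lindsey \cite{L}, Delecroix and Ulcigrai \cite{DU}, and Nguyen, Pan and Su \cite{NPS}. Lemma \ref{triangle} below is folklore in the theory of flat surfaces. What appears to be new is to apply this separation to a whole sector of orbits and to compare areas.

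Call an orbit {\em perpendicular} if it starts at a right angle to the leg $AC$. The abstract of \cite{Tr1} makes two further assertions, for irrational triangles with $\pi/6<\alpha<\pi/4$. One is the uniqueness of a nonsingular, nonperiodic perpendicular orbit. The other is that the perpendicular periodic orbits fill their invariant surface. We use neither. The first has a short proof for all irrational right triangles, while the second is false as stated.

\begin{proposition}\label{perp} $\phantom{1}$
\begin{enumerate}
\item In an irrational right triangle, at most one perpendicular orbit is neither singular nor periodic.
\item There is an irrational right triangle with $\pi/6<\alpha<\pi/4$ whose perpendicular orbits form just two periodic beams. They take only finitely many directions, so they neither fill their invariant surface nor are dense in the phase space.
\end{enumerate}
\end{proposition}

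The triangle in (2) contradicts Lemma 12 of \cite{Tr1}. The density proofs of \cite{Tr1,Tr2} both pass through the filling assertion, so they do not cover this triangle. Theorem \ref{dense} does.

Theorems \ref{dense} and \ref{visible} are proved in Section 3. Proposition \ref{perp} is proved in Section 4.

\section{Definitions and proofs}

We use the {\em unfolding} of an orbit into a straight line, obtained by reflecting $Q$ in each side that the orbit hits (see \cite{T}). There is a constant $K$ such that
\begin{equation}\label{rate}
\text{an orbit of length $r$ has at most $K(r+1)$ reflections.}
\end{equation}
Indeed, for some $\delta>0$ a piece of orbit of length $\delta$ meets at most two sides. Unfolding the angle between them shows that it has at most $\pi/\alpha+1$ reflections.

Glue two copies of $Q$ to each other along both legs, and delete $A$ and $B$. Call the result a {\em pocket}. It is homeomorphic to $[0,1]\times(0,1)$, and its boundary consists of the two open hypotenuses. It is flat except at $C$, where the total angle is $\pi$. We call this point the {\em center}, since a pocket is a rhombus divided by the half-turn about its center.

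Take pockets $P_n$, $n\in\Z$, and glue the second hypotenuse of $P_n$ to the first hypotenuse of $P_{n+1}$ by the identity of $AB$. Let $X$ be the resulting surface, and let $X'$ be $X$ without its centers. The natural folding map $\rho:X\to Q\setminus\{A,B\}$ sends geodesics of $X'$ to billiard orbits, and billiard orbits lift to geodesics. The surface has two properties that matter.
\begin{itemize}
\item[(X1)] $X$ is homeomorphic to $\R\times(0,1)$, that is, to the plane.
\item[(X2)] Parallel transport around any loop in $X'$ is $\pm\mathrm{id}$.
\end{itemize}
The first is clear from the construction. It implies that $\pi_1(X')$ is generated by loops around single centers. Each of these turns vectors by $\pi$, which gives the second.

We need one lemma.

\begin{lemma}\label{triangle}
Let $\Delta$ be a closed Euclidean triangle with its three corners removed, and let $f$ be a local isometry from a neighborhood of $\Delta$ into $X'$. Suppose that $f(z)$ leaves every compact subset of $X$ as $z\in\Delta$ tends to a corner. Then $f$ is injective on $\Delta$.
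\end{lemma}

\begin{proof}
Suppose that $f(x)=f(y)$ with $x\ne y$. There is an isometry $g$ of the plane with $g(x)=y$ and $f\circ g=f$ near $x$. By (X2), applied to the loop $f([x,y])$, it is a half-turn or a translation. A local isometry is determined by its germ, so $f\circ g=f$ near every point of the convex set $\Delta\cap g^{-1}\Delta$.

If $g$ is a half-turn, then this set contains its fixed point $(x+y)/2$. Thus $f$ is not locally injective there, a contradiction.

Let $g$ be the translation by $t=y-x$. Use barycentric coordinates with respect to the corners $a_1,a_2,a_3$, and put $t_i=y_i-x_i$. The $t_i$ have sum zero. After renumbering, and exchanging $x$ and $y$ if necessary, we have $t_1<0\le t_2,t_3$. Moreover $t_1\ge -x_1>-1$. Hence $a_1+t=(1+t_1,t_2,t_3)$ belongs to $\Delta$. As $z$ tends to $a_1$ along $[x,a_1)$, the point $f(z)=f(z+t)$ converges to $f(a_1+t)\in X$, contrary to the hypothesis.
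\end{proof}

\begin{proof}[Proof of Theorem \ref{visible}]
Suppose that no orbit from $p$ with direction in an open interval $\Theta$ hits $C$. We may assume that $\Theta$ is shorter than $\pi/2$. Put $p$ at the origin and unfold these orbits to rays in the sector $\Sigma=\{z\neq0:\arg z\in\Theta\}$. If an orbit hits $A$ or $B$, call the corresponding point of its ray a {\em visible vertex}. Each ray carries at most one. We recall two standard facts.
\begin{itemize}
\item[(a)] {\em A bounded set contains only finitely many visible vertices.} By \eqref{rate}, they are corners of copies of $Q$ obtained by a bounded number of reflections.
\item[(b)] {\em The directions of the visible vertices are dense in $\Theta$.} On an interval of nonsingular directions the $n$th side hit is locally constant, hence constant. Two rays in such an interval would cross the same unfolded sides. These have bounded length and, by \eqref{rate}, tend to infinity. This is impossible, since the rays diverge.
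\end{itemize}

Let $V$ be $\Sigma$ without the half-lines $\{su:s\ge1\}$, where $u$ runs over the visible vertices. It is open by (a). Lift the orbits to $X$, all starting in the same triangle of $P_0$. For $z\in V$, let $f(z)$ be the point reached at time $|z|$ by the lift with direction $\arg z$. No lift hits a center, so $f:V\to X'$ is a local isometry.

\smallskip
{\em Step 1: cutting the sector into triangles.}
Let $v,w$ be the first two visible vertices in order of nondecreasing norm. List those whose directions lie strictly between the directions of $v$ and $w$ as $u_1,u_2,\dots$, again in order of nondecreasing norm. Let $\Lambda_n$ be the polygonal line joining $v,w,u_1,\dots,u_n$ in angular order, so that $\Lambda_0=[v,w]$. To pass from $\Lambda_{n-1}$ to $\Lambda_n$, one replaces a side $[a,b]$ by $[a,u_n]\cup[u_n,b]$. Let $\Delta_n$ be the triangle $au_nb$ without its corners (Figure \ref{fig}).

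\begin{figure}[ht]
\begin{tikzpicture}[scale=1.15]
\coordinate (o) at (0,0);
\coordinate (v) at (2.2,1.3);
\coordinate (w) at (2.7,-0.9);
\coordinate (a) at (4.0,0.4);
\coordinate (b) at (4.9,1.9);
\coordinate (c) at (5.8,-0.8);
\fill[black!8] (v)--(b)--(a)--(c)--(w)--cycle;
\draw[dashed] (o)--(3.85,2.275);
\draw[dashed] (o)--(4.8,-1.6);
\draw (v)--(w)--(a)--cycle;
\draw[very thick] (v)--(b)--(a)--(c)--(w);
\foreach \q in {o,v,w,a,b,c} \draw[fill=white] (\q) circle (1.8pt);
\node[left] at (o) {$0$};
\node[above left] at (v) {$v$};
\node[below left] at (w) {$w$};
\node[right] at (4.1,0.45) {$u_1$};
\node[right] at (b) {$u_2$};
\node[right] at (c) {$u_3$};
\node at (2.97,0.27) {$\Delta_1$};
\node at (3.7,1.15) {$\Delta_2$};
\node at (4.15,-0.43) {$\Delta_3$};
\end{tikzpicture}
\caption{The first three triangles and the line $\Lambda_3$.}\label{fig}
\end{figure}

Since $|a|,|b|\le|u_n|$, the point $u_n$ lies beyond $[a,b]$, and the quadrilateral $0au_nb$ is convex. Its points other than $a,u_n,b$ have norm less than $|u_n|$, so by the choice of $u_n$ none of them is a visible vertex. Hence the quadrilateral without its corners lies in $V$. On this convex set $\rho\circ f$ is $1$-Lipschitz. It tends to $A$ or $B$ along the rays to $a$, $u_n$ and $b$, and therefore along any approach to these points. Thus $f(z)$ leaves every compact subset of $X$ as $z$ tends to a corner of $\Delta_n$. By Lemma \ref{triangle}, $f$ is injective on $\Delta_n$.

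\smallskip
{\em Step 2: $f$ is injective on $W_n=\Delta_1\cup\dots\cup\Delta_n$.}
Assume this for $W_{n-1}$, where $n\ge2$. The sets $W_{n-1}$ and $\Delta_n$ meet in an open segment $\sigma=(a,b)$. The curve $f(\sigma)$ is simple, and both of its ends leave every compact set. By (X1) and the Jordan curve theorem, applied in the sphere $X\cup\{\infty\}$, it divides $X$ into two components, one on each side. The sets $f(W_{n-1}\setminus\sigma)$ and $f(\Delta_n\setminus\sigma)$ are connected. They miss $f(\sigma)$, because $f$ is injective on $W_{n-1}$ and on $\Delta_n$. They adjoin $f(\sigma)$ from opposite sides, because $f$ is a local isometry. So they lie in different components, and $f$ is injective on $W_n$.

\smallskip
{\em Step 3: comparing areas.}
By Step 2, $f$ is injective on $W=\bigcup_n W_n$, and so preserves area there. Consider a ray between $v$ and $w$ which carries no visible vertex, and the side of $\Lambda_n$ that it crosses. By (b), the directions of the two endpoints of this side converge to that of the ray. By (a), both endpoints then tend to infinity, and so does the whole side. Thus $W$ contains all of the ray beyond $[v,w]$. Only countably many rays between $v$ and $w$ are excluded. Hence, for some $c>0$ and all large $r$,
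\[
\operatorname{area} f\bigl(W\cap\{|z|\le r\}\bigr)=\operatorname{area}\bigl(W\cap\{|z|\le r\}\bigr)\ge cr^2 .
\]
But by \eqref{rate} this image lies in the pockets $P_k$ with $|k|\le K(r+1)$, whose total area is $O(r)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Let $U$ be a nonempty open subset of the phase space. We may assume that its base points are interior to $Q$. Let $-U$ be the same set with the directions reversed. By Theorem \ref{visible}, some orbit starting in $U$ hits $C$, say at time $t$. Run backwards, it leaves $C$ and is in $-U$ at time $t$. The same is true of all orbits leaving $C$ in nearby directions. By Theorem \ref{visible} with $p=C$, one of these returns to $C$, at a time $T>t$.

Lift this orbit to a segment in $X$ from a center to a center. Map a thin rectangle $[0,T]\times(-\varepsilon,\varepsilon)$ into $X$ with this segment as its axis, so thin that it meets centers only at $(0,0)$ and $(T,0)$. The angle at a center is $\pi$, so each short side is folded in half: $(0,s)$ is identified with $(0,-s)$, and $(T,s)$ with $(T,-s)$. For $0<s<\varepsilon$, the two segments $[0,T]\times\{\pm s\}$ therefore join to form a closed geodesic of $X'$. It follows the axis once forwards and once backwards. For small $s$ it folds to a periodic billiard orbit which meets $U$.
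\end{proof}

\section{Extensions}

The same proof shows that {\em periodic orbits are dense in the phase space of any convex polygon in which all angles, except possibly two, are right angles}. Right trapezoids are examples. Call the two exceptional corners $A$ and $B$. For the pocket, take the double of the polygon, slit it along one copy of the segment $AB$, and delete $A$ and $B$. A pocket now has one center for each right angle. Properties \eqref{rate}, (X1) and (X2) hold as before, and a lifted orbit changes pocket at most once from one reflection to the next. The rest of Section 3 is unchanged, with ``hits $C$'' read as ``hits a right-angled corner other than $A$ and $B$''.

We now return to right triangles and their perpendicular orbits.

\begin{proof}[Proof of Proposition \ref{perp}]
(1) Let $L$ be the leg $AC$ of $P_0$. By (X2), the direction perpendicular to $L$ extends to a foliation of $X'$ by parallel geodesics. The other leg of $P_0$ is a leaf. For $N\ge1$ let $H_N$ be the hypotenuse between $P_N$ and $P_{N+1}$, and let $Y_N$ be the union of the $2N+1$ triangles between the legs of $P_0$ and $H_N$. Unfolding around $A$ shows that the width of $H_N$ across the leaves is $h_N=|AB|\,|\cos((2N+1)\alpha)|$.

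Perpendicular orbits lift to leaves entering $Y_N$ through $L$. Only finitely many of these run into a corner before leaving $Y_N$, as one sees by following leaves backwards from the corners of its triangles. The others travel in finitely many strips. A strip covers each point of $Y_N$ at most once in each orientation, and $Y_N$ has finite area, so every strip leaves $Y_N$. An orbit which leaves through $L$ hits $AC$ perpendicularly twice and is periodic. Thus a nonsingular, nonperiodic orbit leaves through $H_N$, for every $N$.

Suppose that two such orbits start at distinct points $x,y\in L$. Together with segments of $L$ and $H_N$ they bound a disc in $Y_N$, with angles $\pi/2,\pi/2,\beta,\pi-\beta$ for some $\beta$. These add up to $2\pi$, so by the Gauss--Bonnet formula the disc contains no center. It therefore unfolds to a trapezoid, and $|x-y|\le h_N$. But $\inf_N h_N=0$ since $\alpha/\pi$ is irrational, a contradiction.

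(2) Let $\lambda\approx0.2541$ be the root of $\lambda^3-4\lambda+1$ in $(0,1)$, and define $\alpha\in(\pi/6,\pi/4)$ by $2\cos2\alpha=\lambda$. The cubic is irreducible over the rationals and has a root less than $-2$. If $\alpha/\pi$ were rational, all conjugates of $2\cos 2\alpha$ would lie in $[-2,2]$. So the triangle is irrational.

Put $e_j=e^{i(2j+1)\alpha}$ and $c_j=\operatorname{Re}e_j$. Then
\[
c_1=(\lambda-1)c_0,\quad c_2=(\lambda^2-\lambda-1)c_0,\quad c_3=(\lambda^3-\lambda^2-2\lambda+1)c_0,
\]
so the equation for $\lambda$ says that $c_2+c_3=c_1$. Numerically,
\[
(c_0,c_1,c_2,c_3)\approx(0.75,\,-0.56,\,-0.89,\,0.33).
\]

Place $A$ at $0$, $C$ at $c_0$ and $B$ at $e_0$. Four copies of $Q$ around $C$ form a rhombus $R_0$, which we unfold along the upward vertical rays from $AC$. All these rays cross $AB$ into the rhombus $R_1$ with corners $0$, $e_0$, $D=e_0+e_1$ and $e_1$. Put $m=\operatorname{Re}D=c_0+c_1\approx0.19$. The center $D/2$ of $R_1$ lies on the middle line of the strip $0<\operatorname{Re}z<m$.

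The remaining strip $m<\operatorname{Re}z<c_0$ crosses $[D,B]$ into the rhombus $R_2$ spanned at $D$ by $-e_1$ and $-e_2$. Since $m-c_2>c_0$, it then crosses $[D,D-e_2]$ into the rhombus $R_3$ spanned at $D$ by $-e_2$ and $-e_3$. The center of $R_3$ has real part
\[
m-\tfrac12(c_2+c_3)=m-\tfrac12c_1=\tfrac12(m+c_0),
\]
so it lies on the middle line of this strip.

In each case, the half-turn about the center preserves the strip and carries the unfolding so far to its continuation. So each strip meets a copy of $AC$ perpendicularly a second time, and is periodic. The two beams have the codes $010$ and $0123210$, and they contain all nonsingular perpendicular orbits.
\end{proof}

\end{document}
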